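\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathfrak X}
\newcommand{\p}{\mathfrak p}
\newcommand{\red}{{\text{\rm red}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{On the transfer Krull property of weakly Krull monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weakly Krull monoids with torsion class group that admit a transfer homomorphism to a Krull monoid, and we determine all such homomorphisms. Nothing is assumed about the distribution of prime divisors. If the class group is finite, then the transfer Krull property implies finite type. This solves a problem of Geroldinger, Schmid, and Zhong (\cite[Problem 5.9]{GSZ}). If every class contains a prime divisor, then we obtain a characterization, one prime at a time, that is valid for arbitrary class groups.
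\end{abstract}

\maketitle

\section{Introduction} \label{1}

Krull monoids have two well-studied generalizations. A monoid is transfer Krull if it has a transfer homomorphism to a Krull monoid, so that its length sets can be computed with zero-sum sequences. A monoid is weakly Krull if it is a locally finite intersection of its localizations at minimal prime ideals. The first condition is arithmetic. The second is ideal-theoretic, and it holds for all one-dimensional noetherian domains and all noetherian Cohen-Macaulay domains. Geroldinger, Schmid, and Zhong asked how the two are related (\cite[Problem 5.9]{GSZ}; see also \cite[Problem 4.7]{Ge16}). Given a weakly Krull Mori monoid $H$ with nonempty conductor and finite class group, their problem is to characterize when $H$ and the monoid $\mathcal I_v^*(H)$ of $v$-invertible $v$-ideals are transfer Krull, and when they are transfer Krull of finite type.

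\smallskip
Strongly primary monoids and classes of seminormal monoids were treated in \cite[Section 5]{GSZ}, and ideal monoids of stable orders in \cite[Theorem 5.10]{BGR}. Bashir and Reinhart \cite{BR} expressed the transfer Krull property in terms of Krull overmonoids and studied the inclusion of a monoid into its root closure. The closest earlier result is due to Rago \cite{Ra}. He characterized the transfer Krull orders in Dedekind domains with torsion class group, under an additional assumption on the distribution of prime ideals. In his setting, apart from one particular case, the inclusion into the Dedekind domain is a transfer homomorphism.

\smallskip
In the present paper we solve the problem in full. Without prime divisors in all classes, the answer can no longer be found one prime at a time. A transfer Krull monoid may be far from its complete integral closure, even though it is not half-factorial (Example \ref{4.6}). What replaces a single prime is a set of minimal primes whose common localization is half-factorial with all atoms in one class. We call such sets homogeneous (Definition \ref{3.2}). We prove that a weakly Krull monoid with torsion class group is transfer Krull if and only if each of its singular primes lies in a homogeneous set. Neither the Mori property nor a nonempty conductor is needed.

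\smallskip
In Section \ref{3}, we develop the properties of homogeneous sets and recognize them by means of cross numbers (Propositions \ref{3.5} and \ref{3.6}). In Section \ref{4}, we show that every transfer homomorphism to a Krull monoid comes from a partition into homogeneous sets (Theorem \ref{4.3}). This gives the characterization and a canonical monoid of zero-sum sequences (Theorem \ref{4.4}), and the solution of the problem (Corollary \ref{4.5}). Section \ref{5} deals with monoids having prime divisors in all classes, where the class group may be arbitrary (Theorem \ref{5.1}). Example \ref{5.3} shows that the characterization fails if the class group is not torsion and nothing is assumed about prime divisors.

\section{Preliminaries} \label{2}

All monoids are commutative and cancellative, and our notation follows \cite{GHK}. For a monoid $H$, we write $H^{\times}$, $H_{\red}$, $\mathsf q(H)$, and $\widehat H$ for its unit group, its reduced monoid, its quotient group, and its complete integral closure. The length set of $a\in H$ is $\mathsf L(a)$, and $\mathcal F(P)$ is the free abelian monoid with basis $P$. A submonoid $S\subset H$ is {\it divisor-closed} if it contains all divisors of its elements, and {\it saturated} if $S=H\cap\mathsf q(S)$. The set of minimal nonempty prime $s$-ideals of $H$ is denoted by $\X(H)$. We call $H$ {\it primary} if $H\ne H^{\times}$ and every non-unit divides a power of every other non-unit.

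A reduced monoid $E$ is half-factorial if and only if it has a {\it length function}, that is, a homomorphism $\ell\colon E\to\N_0$ with $\ell^{-1}(0)=\{1\}$ and $\ell(u)=1$ for all atoms $u$. In that case, whenever $\ell(e)=k_1+k_2$ with $k_1,k_2\in\N_0$, we can write $e=e_1e_2$ with $\ell(e_i)=k_i$.

\medskip
\noindent
{\bf Weakly Krull monoids.} A monoid $H$ is {\it weakly Krull} if $H=\bigcap_{\p\in\X(H)}H_{\p}$ and every element lies in only finitely many $\p\in\X(H)$ (see \cite{HK95}). The questions in this paper depend on $H_{\red}$ only.

\smallskip
\centerline{\it Throughout, $H\ne\{1\}$ is a reduced weakly Krull monoid, and $\X=\X(H)$.}
\smallskip

\noindent
The monoids $D_{\p}=(H_{\p})_{\red}$ are primary, and we view $H$ as a saturated submonoid of
\[
D=\coprod_{\p\in\X}D_{\p}\,.
\]
Each projection $H\to D_{\p}$ is surjective. The {\it class group} $G=\mathsf q(D)/\mathsf q(H)$ is written additively, and $[d]$ is the class of $d$. Thus $H=\{d\in D\colon [d]=0\}$. For $X\subset\X$ and $d\in D$, let $d_X$ be the component of $d$ in $D_X=\coprod_{\p\in X}D_{\p}$, and put
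\[
X^c=\X\setminus X\,,\qquad \supp(d)=\{\p\in\X\colon d_{\p}\ne1\}\,,\qquad G_X=\{[d]\colon d\in D_X\}\,.
\]
If $G$ is a torsion group, then every $G_X$ is a subgroup.

We call $\p\in\X$ {\it regular} if $D_{\p}\cong(\N_0,+)$, and {\it singular} otherwise. A regular prime is identified with the generator of $D_{\p}$, and so it has a class. Krull monoids are the weakly Krull monoids without singular primes, and saturated submonoids of free abelian monoids are Krull. For a reduced Krull monoid $B$, the projections are valuations $\mathsf v_{\mathfrak q}\colon B\to\N_0$, where $\mathfrak q\in\X(B)$.

Suppose that $H$ is a Mori monoid (i.e., $v$-noetherian). Then all $D_{\p}$ are Mori, and $D$ and its saturated submonoids are atomic. Moreover, $D\cong\mathcal I_v^*(H)$ and $G$ is the $v$-class group of $H$ (\cite[Proposition 5.3]{GKR}). A primary Mori monoid is strongly primary: for each element $u$ there is $N\in\N$ such that $u$ divides every product of $N$ non-units (\cite[Section 2.7]{GHK}). If $(H:\widehat H)\ne\emptyset$, then every singular prime contains $(H:\widehat H)$, so there are only finitely many of them (\cite[Section 2.6]{GHK}).

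The following standard construction (compare \cite{HK95}) will supply our examples.

\begin{lemma} \label{2.1}
Let $(T_i)_{i\in I}$ be a nonempty family of reduced primary monoids, and let $\iota$ be a homomorphism from $T=\coprod_{i\in I}T_i$ to an abelian group $A$. Suppose that $\iota(\coprod_{j\ne i}T_j)=A$ for all $i\in I$. Then $M=\iota^{-1}(0)$ is weakly Krull, its reduced localizations at minimal primes are the $T_i$, and $\iota$ is its class map.
\end{lemma}

\begin{proof}
The submonoids $S_i=\{a\in M\colon a_i=1\}$ are divisor-closed and pairwise distinct. The assumption on $\iota$ shows that $\mathsf q(M)$ is the kernel of $\iota$ on $\mathsf q(T)$, that $S_i^{-1}M=\{x\in\mathsf q(M)\colon x_i\in T_i\}$, and that $(S_i^{-1}M)_{\red}\cong T_i$. Hence $M\setminus S_i\in\X(M)$, and $M$ is the intersection of the $S_i^{-1}M$. Since the $T_i$ are primary, a divisor-closed submonoid contained in no $S_i$ equals $M$. So there are no further minimal primes.
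\end{proof}

\medskip
\noindent
{\bf Transfer homomorphisms.} A homomorphism $\theta\colon H\to B$ of reduced monoids is a {\it transfer homomorphism} if it is surjective, $\theta^{-1}(1)=\{1\}$, and
\begin{enumerate}
\item[{\bf (T)}] whenever $\theta(a)=b_1b_2$, there are $a_1,a_2\in H$ with $a=a_1a_2$ and $\theta(a_i)=b_i$.
\end{enumerate}
A homomorphism of arbitrary monoids is a transfer homomorphism if the induced map of reduced monoids is one. Transfer homomorphisms preserve atoms and length sets, and they are closed under composition (\cite[Section 3.2]{GHK}).

For a subset $A_0$ of an abelian group, $\mathcal B(A_0)\subset\mathcal F(A_0)$ denotes the Krull monoid of zero-sum sequences over $A_0$. It is finitely generated if $A_0$ is finite. For a group $A$, the monoid $\mathcal B(A\setminus\{0\})$ is half-factorial if and only if $|A|\le2$ (\cite[Section 3.4]{GHK}). We say that $H$ is {\it transfer Krull} if it has a transfer homomorphism to a Krull monoid. It is {\it transfer Krull over $A_0$} if it has one to $\mathcal B(A_0)$, and {\it of finite type} if this holds for some finite $A_0$. For commutative monoids, these notions agree with those of \cite{Ge16,GSZ}.

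\section{Homogeneous sets of primes} \label{3}

We first describe the divisor-closed submonoids of $H$.

\begin{lemma} \label{3.1}
Let $S\subset H$ be a divisor-closed submonoid and let $Y=\bigcup_{a\in S}\supp(a)$. Then $S=H\cap D_Y$, and $G_Y$ is a subgroup of $G$.
\end{lemma}

\begin{proof}
Let $d\in D_Y$ and choose $a\in S$ with $\supp(d)\subset\supp(a)$. Since the $D_{\p}$ are primary, $a^n=dc$ for some $n\in\N$ and $c\in D_Y$. Hence $-[d]=[c]\in G_Y$. If $d\in H$, then $c\in H$, and so $d\in S$.
\end{proof}

In particular, $G_{\X}=G$, so every element of $D$ divides an element of $H$.

\begin{definition} \label{3.2}
For a nonempty subset $X\subset\X$, let
\[
E_X=\{a_X\colon a\in H\}=\{d\in D_X\colon -[d]\in G_{X^c}\}\,.
\]
We call $X$ {\it homogeneous} if $E_X$ is half-factorial and all its atoms lie in the same class of $G$. This class is then denoted by $g_X$, and the length function of $E_X$ by $\ell_X$.
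\end{definition}

If $X$ is homogeneous, then $[e]=\ell_X(e)g_X$ for all $e\in E_X$. A singleton $\{\p\}$ is homogeneous if and only if $H_{\p}$ is half-factorial and all atoms of $D_{\p}$ lie in one class. This holds for every regular prime. At the other extreme, $\X$ is homogeneous if and only if $H$ is half-factorial. If $G$ is a torsion group, then $E_X$ is saturated in $D_X$, and it is the reduced monoid of the localization of $H$ at $H\setminus\bigcup_{\p\in X}\p$.

The next result generalizes the classical block homomorphism of a Krull monoid (\cite[Section 3.4]{GHK}), which is the case where all sets are regular singletons.

\begin{proposition} \label{3.3}
Let $\Pi$ be a partition of $\X$ into homogeneous sets, and let
\[
B_{\Pi}=\Big\{\prod_{X\in\Pi}X^{k_X}\in\mathcal F(\Pi)\colon \sum_{X\in\Pi}k_Xg_X=0\Big\}\,.
\]
Then $B_{\Pi}$ is a Krull monoid, and
\[
\theta_{\Pi}\colon H\to B_{\Pi}\,,\qquad \theta_{\Pi}(a)=\prod_{X\in\Pi}X^{\ell_X(a_X)}\,,
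\]
is a transfer homomorphism. Furthermore, $H$ is transfer Krull over $\{g_X\colon X\in\Pi\}\subset G$.
\end{proposition}

\begin{proof}
The monoid $B_{\Pi}$ is saturated in $\mathcal F(\Pi)$, and hence it is Krull. Let $e_X\in E_X$ for $X\in\Pi$, almost all equal to $1$. Their product has class $\sum_X\ell_X(e_X)g_X$, so it lies in $H$ if and only if $\prod_XX^{\ell_X(e_X)}\in B_{\Pi}$. Thus $\theta_{\Pi}$ is well defined and surjective, and clearly $\theta_{\Pi}^{-1}(1)=\{1\}$.

Suppose that $\theta_{\Pi}(a)=b_1b_2$. For each $X$, write $a_X=e_{X,1}e_{X,2}$ in $E_X$, where $\ell_X(e_{X,i})$ is the exponent of $X$ in $b_i$. Then the elements $a_i=\prod_Xe_{X,i}$ lie in $H$ and satisfy {\bf (T)}. Finally, $X\mapsto g_X$ induces a transfer homomorphism $B_{\Pi}\to\mathcal B(\{g_X\colon X\in\Pi\})$, because a splitting of a sequence of classes lifts term by term.
\end{proof}

\begin{lemma} \label{3.4}
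Suppose that $G$ is a torsion group. Let $X\subset Z\subset\X$, where $X$ is homogeneous, and let $n$ be the order of $g_X$ modulo $G_{Z^c}$. Then
\[
E_Z\cap D_X=\{e\in E_X\colon n\mid\ell_X(e)\}\,.
\]
This is a half-factorial divisor-closed submonoid of $E_Z$. Its atoms are the $e\in E_X$ with $\ell_X(e)=n$, and they all have class $ng_X$.
\end{lemma}

\begin{proof}
Since $G_{Z^c}\subset G_{X^c}$, we have $E_Z\cap D_X=\{e\in E_X\colon [e]\in G_{Z^c}\}$. All assertions now follow from $[e]=\ell_X(e)g_X$.
\end{proof}

\begin{proposition} \label{3.5}
Suppose that $G$ is a torsion group.
\begin{enumerate}
\item Let $X$ and $Y$ be homogeneous. If $X\cap Y\ne\emptyset$ or $g_X=g_Y$, then $X\cup Y$ is homogeneous.
\item Every homogeneous set lies in a maximal one. Distinct maximal homogeneous sets are disjoint and have distinct classes.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $Z=X\cup Y$, and let $n$ be the order of $g_Y$ modulo $G_{Z^c}$.

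\smallskip
\noindent
CASE 1: $X\cap Y=\emptyset$ and $g_X=g_Y$.

Then $E_Z$ consists of the products $ee'$ with $e\in E_X$, $e'\in E_Y$, and $n\mid\ell_X(e)+\ell_Y(e')$. Its atoms are the products with $\ell_X(e)+\ell_Y(e')=n$. So $E_Z$ is half-factorial, and all its atoms have class $ng_Y$.

\smallskip
\noindent
CASE 2: There is some $\p\in X\cap Y$.

Since $G$ is torsion, $H\cap D_{\p}$ contains an element other than $1$. This element lies in $E_X$, so $E_X$ has an atom $e_0\in D_{\p}$. We move the $X$-component of each element into $D_{\p}$ by setting
\[
\rho(e)=e_0^{\ell_X(e_X)}\,e_{Z\setminus X}\qquad\text{for }e\in E_Z\,.
\]
Then $[\rho(e)]=[e]$. Hence $\rho\colon E_Z\to E_Z\cap D_Y$ is a homomorphism, and $\rho^{-1}(1)=\{1\}$.

We claim that $\rho$ maps atoms to atoms. Let $\rho(e)=d_1d_2$ with $d_1,d_2\in E_Z\setminus\{1\}$. The components $(d_i)_X$ lie in $E_X$, and their lengths add up to $\ell_X(e_X)$. So we may write $e_X=e_1e_2$ in $E_X$ with $\ell_X(e_i)=\ell_X((d_i)_X)$. The element $e_i\,(d_i)_{Z\setminus X}$ is different from $1$ and has the same class as $d_i$, so it lies in $E_Z$. The product of these two elements is $e$, which proves the claim.

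By Lemma \ref{3.4}, every atom $e$ of $E_Z$ therefore satisfies $\ell_Y(\rho(e))=n$ and $[e]=ng_Y$. Thus $\frac1n\,\ell_Y\circ\rho$ is a length function of $E_Z$, and $Z$ is homogeneous.

\smallskip
2. Let $X_0$ be homogeneous, and let $Z$ be the union of all homogeneous sets containing $X_0$. By Part 1, these sets form a directed family. So every finite subset of $E_Z$ lies in $E_Z\cap D_X$ for one of them. By Lemma \ref{3.4}, this divisor-closed submonoid is half-factorial with all atoms in one class. Hence $Z$ is homogeneous, and it is clearly maximal. The second assertion follows from Part 1.
\end{proof}

Suppose that $G$ is a torsion group and that $H\cap D_{\p}$ is half-factorial for every $\p\in\X$. Every element of $D_{\p}$ has a power in $H\cap D_{\p}$. Hence there is a unique homomorphism $\mathsf k\colon D\to(\mathbb Q_{\ge0},+)$ that restricts to the length function on each $H\cap D_{\p}$. For a regular prime $p$ we have $\mathsf k(p)=1/\ord([p])$, so we call $\mathsf k(d)$ the {\it cross number} of $d$. For a Krull monoid and $X=\X$, the second part of the next result is the criterion of Skula, \'Sliwa, and Zaks for half-factoriality (\cite[Proposition 6.7.3]{GHK}).

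\begin{proposition} \label{3.6}
Suppose that $G$ is a torsion group.
\begin{enumerate}
\item If $\p$ lies in a homogeneous set, then $H\cap D_{\p}$ is half-factorial.
\item Suppose that all $H\cap D_{\p}$ are half-factorial. Let $X\subset\X$ be nonempty such that $E_X$ is atomic. Then $X$ is homogeneous if and only if there is $g\in G$ such that
\begin{equation} \label{cross}
[e]=g\quad\text{and}\quad\mathsf k(e)=\frac1{\ord(g)}\qquad\text{for all atoms $e$ of $E_X$}\,.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be homogeneous and $\p\in X$. By Lemma \ref{3.4} with $Z=\X$, the map $\ell_X/\ord(g_X)$ is a length function of $H\cap D_X$. Hence it is also a length function of the divisor-closed submonoid $H\cap D_{\p}$, which proves Part 1.

In the setting of Part 2, it follows that $\mathsf k$ and $\ell_X/\ord(g_X)$ agree on $H\cap D_{\p}$ for all $\p\in X$. Passing to powers, we see that they agree on $E_X$. This gives \eqref{cross}. Conversely, \eqref{cross} implies that $\ord(g)\,\mathsf k$ is a length function of $E_X$.
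\end{proof}

\section{Transfer homomorphisms to Krull monoids} \label{4}

Let $\theta\colon H\to B$ be a transfer homomorphism to a reduced Krull monoid, and let
\[
V=\{\mathsf v_{\mathfrak q}\circ\theta\colon\mathfrak q\in\X(B)\}\,.
\]
Divisibility in $B$ is determined by the valuations. So {\bf (T)} yields the following lifting property for $a,b\in H$.
\begin{enumerate}
\item[{\bf (L)}] If $v(a)\le v(b)$ for all $v\in V$, then $b$ has a divisor $a'\in H$ with $\theta(a')=\theta(a)$.
\end{enumerate}
For $v\in V$, the submonoid $S_v=\{a\in H\colon v(a)=0\}$ is proper and divisor-closed. We put
\[
X_v=\X\setminus\bigcup_{a\in S_v}\supp(a)\,.
\]
By Lemma \ref{3.1}, $X_v$ is nonempty, $G_{X_v^c}$ is a group, and
\begin{equation} \label{support}
v(a)>0\quad\text{if and only if}\quad\supp(a)\cap X_v\ne\emptyset\,.
\end{equation}
In the next two lemmas the class group is arbitrary.

\begin{lemma} \label{4.1}
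Let $v\in V$ and $a,b\in H$.
\begin{enumerate}
\item If $v(a)\le v(b)$, then there are $a',a''\in H$ and $f\in S_v$ with $bf=a'a''$ and $\theta(a')=\theta(a)$.
\item If $v(a)>0$ and $v(b)>0$, then there is $a'\in H$ with
\[
\theta(a')=\theta(a)\quad\text{and}\quad\emptyset\ne\supp(a')\cap X_v\subset\supp(b)\,.
\]
\item $E_{X_v}$ is half-factorial, and its length function is given by $a_{X_v}\mapsto v(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $X=X_v$ and $v=\mathsf v_{\mathfrak q}\circ\theta$.

1. We have $\theta(b)\theta(a)^{-1}\in B_{\mathfrak q}$. So $\theta(a)$ divides $\theta(b)s$ for some $s\in B\setminus\mathfrak q$. Choose $f$ with $\theta(f)=s$ and apply {\bf (T)} to $bf$.

2. Apply Part 1 with $b$ replaced by a sufficiently high power, and use \eqref{support}.

3. Suppose that $a_X=b_X$. Then $[a_{X^c}]=[b_{X^c}]$. Since $G_{X^c}$ is a group, there is $c\in D_{X^c}$ such that $a_{X^c}c$ and $b_{X^c}c$ lie in $H$, and hence in $S_v$. Now $a\,(b_{X^c}c)=b\,(a_{X^c}c)$ gives $v(a)=v(b)$. Thus $\ell(a_X)=v(a)$ defines a homomorphism $\ell\colon E_X\to\N_0$, and $\ell^{-1}(0)=\{1\}$ by \eqref{support}.

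Let $b_X$ be an atom of $E_X$, and choose $a\in H$ with $v(a)=1$. Part 1 gives $b_X=a'_Xa''_X$ with $\ell(a'_X)=1$. Hence $a''_X=1$ and $\ell(b_X)=1$.
\end{proof}

\begin{lemma} \label{4.2}
Suppose that for all $v\in V$ and $\p\in\X$ there is $a\in H$ with $\p\in\supp(a)$ and $\supp(a)\cap X_v\subset\{\p\}$. Then $X_v\cap X_w=\emptyset$ for all distinct $v,w\in V$.
\end{lemma}

\begin{proof}
Let $\p\in X_v\cap X_w$ and $\p'\in X_v$. Choose $a,b\in H$ such that
\[
\p'\in\supp(a)\,,\qquad\supp(a)\cap X_w\subset\{\p'\}\,,\qquad\supp(b)\cap X_v=\{\p\}\,.
\]
Then $v(a)>0$ and $v(b)>0$. Lemma \ref{4.1}.2 provides $a'\in H$ with $\theta(a')=\theta(a)$ and $\p\in\supp(a')$. Since $\p\in X_w$, we get $w(a)=w(a')>0$, and this forces $\p'\in X_w$. Thus $X_v\subset X_w$. By \eqref{support} and the surjectivity of $\theta$, the prime of $B$ belonging to $v$ is contained in the prime belonging to $w$. Both are minimal, so $v=w$.
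\end{proof}

We can now prove the converse of Proposition \ref{3.3}.

\begin{theorem} \label{4.3}
Suppose that $G$ is a torsion group, and let $\theta\colon H\to B$ be a transfer homomorphism to a reduced Krull monoid. Then $\Pi=\{X_v\colon v\in V\}$ is a partition of $\X$ into homogeneous sets, and there is an isomorphism $\psi\colon B\to B_{\Pi}$ with $\theta_{\Pi}=\psi\circ\theta$.
\end{theorem}

\begin{proof}
For each $\p\in\X$ there is $a\in H$ with $\supp(a)=\{\p\}$. Therefore the sets $X_v$ are pairwise disjoint by Lemma \ref{4.2}. Since $\theta(a)\ne1$, we have $v(a)>0$ for some $v$, and then $\p\in X_v$. So $\Pi$ is a partition.

Let $v\in V$ and $X=X_v$. By Lemma \ref{4.1}.3, $E_X$ is half-factorial. Let $e$ and $e'$ be atoms of $E_X$, and let $N=\ord([e])$. The element $z=e^N$ lies in $H$ and satisfies $v(z)=N$ and $w(z)=0$ for all $w\ne v$. Choose $a\in H$ with $a_X=e^{N-1}e'$, so that $v(a)=N$. By {\bf (L)}, we can write $a=z'z''$ in $H$ with $\theta(z')=\theta(z)$.

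Since $w(z')=0$ for all $w\ne v$ and $\Pi$ covers $\X$, we have $z'\in D_X$. Since $v(z'')=0$, we have $z''_X=1$. Consequently
\[
e^{N-1}e'=a_X=z'\in H\,.
\]
Hence $(N-1)[e]+[e']=0=N[e]$, that is, $[e']=[e]$. Thus $X$ is homogeneous.

By Lemma \ref{4.1}.3, $\theta(a)=\theta(b)$ holds if and only if $\theta_{\Pi}(a)=\theta_{\Pi}(b)$. Both maps are surjective, and this yields $\psi$.
\end{proof}

\begin{theorem} \label{4.4}
Let $H$ be a weakly Krull monoid with torsion class group $G$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $H$ is transfer Krull.
\item[(b)] Every singular prime lies in a homogeneous set.
\item[(c)] The maximal homogeneous sets form a partition $\Pi^*$ of $\X$.
\item[(d)] $H$ is transfer Krull over a subset of $G$.
\end{enumerate}
Suppose that these conditions hold, and let $G^*=\{g_X\colon X\in\Pi^*\}\subset G$.
\begin{enumerate}
\item There is a transfer homomorphism $\theta^*\colon H\to\mathcal B(G^*)$ with the following property. For every transfer homomorphism $\theta\colon H\to B$ to a reduced Krull monoid, there is a unique transfer homomorphism $\eta\colon B\to\mathcal B(G^*)$ with $\theta^*=\eta\circ\theta$.
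\item $H$ is of finite type if and only if $G^*$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Longrightarrow$ (b) holds by Theorem \ref{4.3}. Since regular primes form homogeneous singletons, (b) $\Longrightarrow$ (c) follows from Proposition \ref{3.5}.2. Finally, (c) $\Longrightarrow$ (d) is Proposition \ref{3.3}, and (d) $\Longrightarrow$ (a) is trivial.

1. By Proposition \ref{3.5}.2, the map $X\mapsto g_X$ is injective on $\Pi^*$. So we may identify $B_{\Pi^*}$ with $\mathcal B(G^*)$, and we set $\theta^*=\theta_{\Pi^*}$. By Theorem \ref{4.3}, we may assume that $\theta=\theta_{\Pi}$ for a partition $\Pi$ into homogeneous sets, and $\Pi$ refines $\Pi^*$.

Let $Z\in\Pi^*$. For $X\in\Pi$ with $X\subset Z$, Lemma \ref{3.4} gives $n_X\in\N$ such that $\ell_Z=\ell_X/n_X$ on $E_Z\cap D_X$. Let $a\in H$, and choose $N\in\N$ with $a_X^N\in H$ for all $X\in\Pi$. Then
\[
\ell_Z(a_Z)=\frac1N\sum_{X\subset Z}\ell_Z(a_X^N)=\sum_{X\subset Z}\frac{\ell_X(a_X)}{n_X}\,.
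\]
Thus $\theta^*(a)$ depends on $\theta(a)$ only, and $\theta^*=\eta\circ\theta$ for a unique homomorphism $\eta$. It is surjective and $\eta^{-1}(1)=\{1\}$. A splitting of $\eta(\theta(a))=\theta^*(a)$ lifts to $a$, and hence to $\theta(a)$. So $\eta$ is a transfer homomorphism.

2. If $G^*$ is finite, then $H$ is of finite type by Part 1. Conversely, let $\theta\colon H\to\mathcal B(A_0)$ be a transfer homomorphism with $A_0$ finite. Since $\mathcal B(A_0)$ is finitely generated, $V$ is finite. So the partition of Theorem \ref{4.3} is finite, and so is the coarser partition $\Pi^*$.
\end{proof}

The following corollary is the solution of \cite[Problem 5.9]{GSZ}. Its second part can also be read off from the result on strongly primary monoids in \cite[Theorem 5.5]{GSZ}.

\begin{corollary} \label{4.5}
Let $H$ be a weakly Krull Mori monoid with $(H:\widehat H)\ne\emptyset$ and finite class group $G$. Let $\p_1,\ldots,\p_n$ be its singular primes and, for $h\in G$, let $P_h$ be the set of regular primes in the class $h$.
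\begin{enumerate}
\item The following statements are equivalent.
\begin{enumerate}
\item[(a)] $H$ is transfer Krull.
\item[(b)] $H$ is transfer Krull of finite type.
\item[(c)] The monoids $H\cap D_{\p_i}$ are half-factorial, and each $\p_i$ lies in a set $X$ which is a union of some of the sets $\{\p_1\},\ldots,\{\p_n\}$ and $P_h$ $(h\in G)$, and which satisfies \eqref{cross} for some $g\in G$.
\end{enumerate}
\item The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\mathcal I_v^*(H)$ is transfer Krull.
\item[(b)] $\mathcal I_v^*(H)$ is transfer Krull of finite type.
\item[(c)] $H_{\p_1},\ldots,H_{\p_n}$ are half-factorial.
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{proof}
1. Since $G$ is finite, (a) and (b) are equivalent by Theorem \ref{4.4}. By Proposition \ref{3.5}, two regular primes in the same class lie in the same maximal homogeneous set. So every maximal homogeneous set is a union as in (c). All $E_X$ are atomic because $H$ is Mori. Now (a) $\Longleftrightarrow$ (c) follows from Theorem \ref{4.4} and Proposition \ref{3.6}.

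2. By Lemma \ref{2.1}, $\mathcal I_v^*(H)\cong D$ is weakly Krull with trivial class group. By Theorem \ref{4.4}, (a) and (b) are both equivalent to $D$ being transfer Krull over $\{0\}$. This means that $D$ is half-factorial, which is (c).
\end{proof}

Condition 1(c) involves at most $2^{n+|G|}$ sets $X$. Moreover, each atom of $E_X$ is a product of at most $|G|$ atoms of $D$, since any longer product has a proper nontrivial subproduct of class zero.

The next example shows that homogeneous sets other than singletons and $\X$ are really needed, and that $H$ can be transfer Krull while $\mathcal I_v^*(H)$ is not.

\begin{example} \label{4.6}
Let $T_1$ be the submonoid of $\Z\oplus\Z/2\Z$ generated by $u=(1,0)$ and $w=(2,1)$, written multiplicatively. Both $u$ and $w$ are atoms and $w^2=u^4$. So $T_1$ is primary and not half-factorial. On $T=T_1\times\mathcal F(\{p,q,r\})$ we define $\iota\colon T\to\Z/6\Z$ by
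\[
\iota(u)=\iota(p)=1\,,\qquad\iota(w)=\iota(q)=2\,,\qquad\iota(r)=4\,.
\]
By Lemma \ref{2.1}, $H=\iota^{-1}(0)$ is weakly Krull with class group $\Z/6\Z$. It is finitely generated, and hence Mori with nonempty conductor. Its only singular prime is the prime $\p_1$ belonging to $T_1$.

For $X=\{\p_1,p\}$ we have $G_{X^c}=\{0,2,4\}$. The atoms of $E_X$ are $u^2$, $up$, $p^2$, and $w$. They all have class $2$, and they all have degree $2$ for the grading with $\deg u=\deg p=1$ and $\deg w=2$. So $X$ is homogeneous, and by Proposition \ref{3.3}, $H$ is transfer Krull over $\{2,4\}\subset\Z/6\Z$. In particular, $H$ is not half-factorial.

Since $T_1$ is not half-factorial, $\mathcal I_v^*(H)$ is not transfer Krull. Furthermore,
\[
\widehat H_{\red}\cong\{(k_1,k_2,k_3,k_4)\in\N_0^4\colon k_1+k_2+2k_3+4k_4\equiv0\bmod6\}
\]
has four minimal primes. If $H\hookrightarrow\widehat H$ were a transfer homomorphism, then $\{\p_1\}$ would be homogeneous by Theorem \ref{4.3}, which it is not.
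\end{example}

\section{Monoids with prime divisors in all classes} \label{5}

If every class contains a regular prime and $|G|\ge3$, then singletons suffice, and the class group need not be a torsion group. For orders in Dedekind domains with torsion class group, the transfer Krull property in this situation was characterized by Rago \cite{Ra}. The following theorem applies to all weakly Krull monoids. In particular, it covers noetherian Cohen-Macaulay domains of any dimension that have regular primes in all classes.

\begin{theorem} \label{5.1}
Let $H$ be a weakly Krull monoid with class group $G$, where $|G|\ge3$, and suppose that every class contains a regular prime. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $H$ is transfer Krull.
\item[(b)] For every $\p\in\X$, the monoid $H_{\p}$ is half-factorial and all atoms of $D_{\p}$ lie in the same class.
\item[(c)] $H$ is transfer Krull over $G$.
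\end{enumerate}
If $H$ is Mori, then they are also equivalent to the following one.
\begin{enumerate}
\item[(d)] $\widehat H$ is a Krull monoid and $H\hookrightarrow\widehat H$ is a transfer homomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (b) says that all singletons are homogeneous. So (b) $\Longrightarrow$ (c) follows from Proposition \ref{3.3}. The implications (c) $\Longrightarrow$ (a) and (d) $\Longrightarrow$ (a) are trivial.

\medskip
(a) $\Longrightarrow$ (b) For each nonzero $g\in G$ we fix a regular prime $p_g$ of class $g$. We put
\[
P=\{p_g\colon g\in G\setminus\{0\}\}\quad\text{and}\quad H_0=H\cap\mathcal F(P)\,.
\]
Then $H_0\cong\mathcal B(G\setminus\{0\})$ is divisor-closed in $H$.

\smallskip
\noindent
CASE 1: $G$ is finite.

Let $\p\in\X$. By Theorem \ref{4.3}, $\p$ lies in a homogeneous set $X$. Assume that the subgroup $C=G_{X^c}$ is proper. Then $p_g\in X$ for all $g\in G\setminus C$. If $C=\{0\}$, then $H_0$ is a divisor-closed submonoid of $E_X$ that is not half-factorial, a contradiction. Otherwise choose $c\in C\setminus\{0\}$ and $g\in G\setminus C$. Then $p_gp_{-g}$ and $p_gp_{c-g}$ are atoms of $E_X$ in different classes, again a contradiction. Thus $C=G$ and $E_X=D_X$. Since $D_{\p}$ is divisor-closed in $D_X$, condition (b) holds for $\p$.

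\smallskip
\noindent
CASE 2: $G$ is infinite.

Let $\theta\colon H\to B$ be a transfer homomorphism to a reduced Krull monoid, with $V$ and $X_v$ as in Section \ref{4}. For $a\in\mathcal F(P)$, let $|a|$ be its length in $\mathcal F(P)$, and let $\overline a$ be its image under $p_g\mapsto p_{-g}$. The atoms $p_gp_{-g}$ will be called {\it pairs}. For $a\in H_0$ we have $\max\mathsf L(a)\le|a|/2$, with equality if and only if $a$ is a product of pairs. For every nonzero $g\in G$, we choose $h,k\in G\setminus\{0,g,-g\}$ with $g+h+k=0$, and we set
\[
u_g=p_gp_hp_k\in H_0\quad\text{and}\quad c_g=p_hp_{-h}p_kp_{-k}\in H_0\,.
\]
Note that $p_g\nmid c_g$. We establish four assertions.

\begin{enumerate}
\item[{\bf A1.}] If $a,b\in H_0$ and $\theta(a)=\theta(b)$, then $b\overline a$ is a product of pairs.
\item[{\bf A2.}] If $a\in H_0$, $b\in H$, $\theta(b)\mid\theta(a)$, and $p_g\in\supp(b)$, then $p_g\in\supp(a)$.
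\item[{\bf A3.}] Every $X_v$ contains at most one element of $P$.
\item[{\bf A4.}] The sets $X_v$ form a partition of $\X$. Each $D_{X_v}$ is half-factorial, and $v(a)$ is the length of $a_{X_v}$ in $D_{X_v}$ for all $a\in H$.
\end{enumerate}

\noindent
{\it Proof of} {\bf A1.} We have $|a|\in\mathsf L(a\overline a)=\mathsf L(b\overline a)$, and so $2|a|\le|a|+|b|$. By symmetry $|a|=|b|$. Hence $b\overline a$ has a factorization of length $|b\overline a|/2$.

\smallskip
\noindent
{\it Proof of} {\bf A2.} Since $u_g\mid bc_g$, the element $\theta(u_g)$ divides $\theta(ac_g)$. So $ac_g$ has a divisor $u'$ with $\theta(u')=\theta(u_g)$, and $u'\in H_0$. By {\bf A1}, the element $u'\,\overline{u_g}=u'p_{-g}p_{-h}p_{-k}$ is a product of pairs. As $-h\ne g$ and $-k\ne g$, the partner of the factor $p_{-g}$ must come from $u'$. Thus $p_g$ divides $ac_g$, and hence it divides $a$.

\smallskip
\noindent
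{\it Proof of} {\bf A3.} Let $p_g,p_{g'}\in X_v$. By Lemma \ref{4.1}.2, there is $a'\in H$ with $\theta(a')=\theta(p_{g'}p_{-g'})$ whose support contains $p_g$ or $p_{-g}$. Then {\bf A2} gives $g'\in\{g,-g\}$. Thus $X_v\cap P\subset\{p_g,p_{-g}\}$, and so $\supp(u_g)\cap X_v=\{p_g\}$.

Assume that $g'=-g\ne g$. Then $v(\overline{u_g})>0$. By Lemma \ref{4.1}.2, there is $a'\in H$ with $\theta(a')=\theta(\overline{u_g})$ and $p_g\in\supp(a')$. Now {\bf A2} implies that $p_g$ divides $\overline{u_g}$, which is false.

\smallskip
\noindent
{\it Proof of} {\bf A4.} Let $v\in V$. Since $G$ is infinite, {\bf A3} shows that every class contains a product of two primes from $P\setminus X_v$. Hence
\begin{equation} \label{complete}
\text{for every $d\in D$ there is $s\in\mathcal F(P\setminus X_v)$ with $ds\in H$}\,.
\end{equation}
So $E_{X_v}=D_{X_v}$, and the assertion on lengths follows from Lemma \ref{4.1}.3. Applying \eqref{complete} to $d\in D_{\p}\setminus\{1\}$ verifies the assumption of Lemma \ref{4.2}. Thus the $X_v$ are pairwise disjoint.

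If some $p_g$ lay in no $X_v$, then $v(u_g)\le v(c_g)$ for all $v\in V$. This would give $\theta(u_g)\mid\theta(c_g)$, contrary to {\bf A2}. So the $X_v$ cover $P$. Now assume that some $\p\in\X$ lies in no $X_v$. Take $d\in D_{\p}\setminus\{1\}$ and let $g=[d]$. If $g=0$, then $d\in H$ and $\theta(d)=1$, which is impossible. If $g\ne0$, then $a=dp_{-g}\in H$ satisfies $v(a)\le v(p_gp_{-g})$ for all $v\in V$, with strict inequality when $p_g\in X_v$. Hence $\theta(a)\ne1$ is a proper divisor of the atom $\theta(p_gp_{-g})$, a contradiction. This proves {\bf A4}.

\smallskip
Now let $\p\in\X$, say $\p\in X_v$. By {\bf A4}, $D_{\p}$ is half-factorial. Let $e$ and $e'$ be atoms of $D_{\p}$. By \eqref{complete}, there are $s,s'\in\mathcal F(P\setminus X_v)$ with $es,\,e's'\in H$. The element $a=e's's\overline s$ lies in $H$. Since $\overline s$ may involve the element of $P\cap X_v$, we choose $s$ to be a product of primes $p_g$ with $p_g,p_{-g}\notin X_v$; this is possible because $G$ is infinite. Then $v(a)=v(es)=1$, and $w(es)\le w(a)$ for all $w\in V$.

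By {\bf (L)}, $a$ has a divisor $a'\in H$ with $\theta(a')=\theta(es)$. As $v(a')=1$, we have $a'=e's''$ with $s''\in\mathcal F(P\setminus X_v)$. Let $p_g\in P\setminus X_v$, say $p_g\in X_w$. By {\bf A3} and {\bf A4}, the multiplicities of $p_g$ in $s''$ and in $s$ are $w(a')$ and $w(es)$, and these are equal. Hence $s''=s$ and $[e']=-[s]=[e]$.

\medskip
(b) $\Longrightarrow$ (d) Suppose that $H$ is Mori. Let $\p\in\X$, and extend the length function of $D_{\p}$ to $\ell_{\p}\colon\mathsf q(D_{\p})\to\Z$. Let $u$ and $u'$ be atoms of $D_{\p}$. Since $D_{\p}$ is strongly primary, there is $N\in\N$ such that $u$ divides every element of $I=\{d\in D_{\p}\colon\ell_{\p}(d)\ge N\}$. Then $u'u^{-1}I\subset I$, and so $u'u^{-1}\in\widehat{D_{\p}}$. Every $x\in\mathsf q(D_{\p})$ with $\ell_{\p}(x)\ge0$ is a product of atoms and of such quotients. Therefore $\widehat{D_{\p}}=\{x\colon\ell_{\p}(x)\ge0\}$.

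Since $H$ is saturated in $D$ and every element of $D$ divides an element of $H$, it follows that
\[
\widehat H=\{x\in\mathsf q(H)\colon\ell_{\p}(x_{\p})\ge0\text{ for all }\p\in\X\}\,.
\]
Let $\Pi$ be the partition of $\X$ into singletons. Then $\theta_{\Pi}$ extends to a surjective homomorphism $\widehat H\to B_{\Pi}$, which induces an isomorphism $\widehat H_{\red}\cong B_{\Pi}$. Now (d) follows from Proposition \ref{3.3}.
\end{proof}

Class groups with at most two elements are settled by Theorem \ref{4.4}.

\begin{corollary} \label{5.2}
Suppose that $|G|\le2$. Then $H$ is transfer Krull if and only if it is half-factorial. If $|G|=2$ and the nonzero class contains a regular prime, then this holds if and only if $D$ is atomic and there is a homomorphism $D\to\N_0$ taking the value $2$ on the atoms of class zero and the value $1$ on all other atoms.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{4.4}(d), because $\mathcal B(G)$ is half-factorial.

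Let $|G|=2$, and let $p$ be a regular prime in the nonzero class. If $H$ is half-factorial with length function $\ell$, then $\lambda(d)=\ell(d^2)$ defines a homomorphism $D\to\N_0$ with $\lambda^{-1}(0)=\{1\}$. So $D$ is atomic. We have $\lambda(p)=1$, and for each atom $u$ of $D$, either $u$ or $up$ is an atom of $H$. Hence $\lambda$ has the required values.

Conversely, let $\lambda$ be such a homomorphism. Every atom of $H$ is an atom of $D$ of class zero or a product of two atoms of $D$ of nonzero class. So $\lambda/2$ is a length function of $H$.
\end{proof}

Our last example shows that the torsion assumption in Theorem \ref{4.4} cannot simply be omitted.

\begin{example} \label{5.3}
Consider the additive monoid
\[
H=\{(k,l,x,y)\in\N_0^4\colon k\equiv l\bmod3,\ \ x+y=k+2l,\ \ x\text{ is even if }k=0\}\,.
\]
Let $T_1=\{(0,0)\}\cup(\N\times\Z/2\Z)$, which is primary. Define $\iota\colon T_1\times\N_0^3\to\Z/3\Z\oplus\Z\oplus\Z/2\Z$ by
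\[
\iota\big((k,\varepsilon),l,x,y\big)=(k-l,\ k+2l-x-y,\ \varepsilon+x)\,.
\]
Then $H\cong\iota^{-1}(0)$, and any three of the four factors are mapped onto the whole group. By Lemma \ref{2.1}, $H$ is weakly Krull. Let $\p_1,\ldots,\p_4$ be its minimal primes, in the order of the factors. Only $\p_1$ is singular.

The projection $\theta(k,l,x,y)=(k,l)$ maps $H$ onto the Krull monoid $B=\{(k,l)\in\N_0^2\colon k\equiv l\bmod3\}$, which is not half-factorial, and $\theta^{-1}(0)=\{0\}$. To verify {\bf (T)}, let $(k,l)=(k_1,l_1)+(k_2,l_2)$ in $B$ and put $m_i=k_i+2l_i$. We have to write $x=x_1+x_2$ with $0\le x_i\le m_i$, where $x_i$ is even if $k_i=0$. This is clear if $k_1,k_2>0$. If $k_1=0$, say, then $m_1$ is even, and the largest even $x_1\le\min\{x,m_1\}$ works. Thus $H$ is transfer Krull.

However, no set $X$ containing $\p_1$ is homogeneous. If $|X|\ge3$, then the equation $x+y=k+2l$ shows that $E_X\cong H$, which is not half-factorial. In the remaining cases, the following two elements of $H$ project to atoms of $E_X$ in different classes:
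\[
\begin{array}{ll}
(1,1,0,3)\text{ and }(1,1,1,2)&\quad\text{for }X=\{\p_1\}\text{ and }X=\{\p_1,\p_2\}\,,\\
(1,1,0,3)\text{ and }(0,3,2,4)&\quad\text{for }X=\{\p_1,\p_3\}\,,\\
(1,1,3,0)\text{ and }(0,3,4,2)&\quad\text{for }X=\{\p_1,\p_4\}\,.
\end{array}
\]
\end{example}

\end{document}
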